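\documentclass[11pt]{amsart}

\usepackage{a4wide, amsmath, amsfonts, amssymb, amsthm, bbm}
\usepackage[hyperfootnotes=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\qv}[1]{\langle #1 \rangle}

\title[Hegselmann--Krause model via one energy estimate]{Hegselmann--Krause model with environmental noise: propagation of chaos via one energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}


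\begin{document}

\begin{abstract}
  We give a short proof of the propagation of chaos theorem of Chen, Nikolaev and Pr\"omel for the Hegselmann--Krause model with environmental noise. The empirical measure is compared directly with the solution of the stochastic Fokker--Planck equation, after both have been convolved with the Green function of $1-\epsilon^2\partial_x^2$. The tools are the classical It\^o formula and the inequalities of Young and Gronwall. No McKean--Vlasov equation, conditional law or backward equation is needed. The error bound is polynomial, rather than exponential, in the inverse of the regularization parameter. One further elementary inequality removes the regularization altogether.
\end{abstract}

\maketitle

\section{Introduction}

In bounded confidence models of opinion formation, an agent listens only to those whose opinions are close to its own. The best known example is due to Hegselmann and Krause \cite{HK}. Its sharp confidence threshold makes the interaction force discontinuous, so the classical theory of propagation of chaos \cite{Szn}, and its extension to environmental noise \cite{CF}, do not apply directly.

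This paper concerns the continuous-time version studied by Chen, Nikolaev and Pr\"omel \cite{CNP}. Let $k(x):=x\mathbbm{1}_{[-R,R]}(x)$, and let $k^\tau$ be a smoothing of $k$ at scale $\tau>0$. The opinions of $N\ge2$ agents follow
\begin{equation}\label{eq:particles}
  \mathrm{d} X_t^{i,\tau} = -\frac{1}{N-1}\sum_{j\neq i} k^\tau(X_t^{i,\tau}-X_t^{j,\tau})\dd t+\sigma(t,X_t^{i,\tau})\dd B_t^i+\nu\dd W_t,\qquad X_0^{i,\tau}=\zeta_i,
\end{equation}
where $B^i$ is the private noise of agent $i$ and $W$ is shared by all agents. The limit of the empirical measure $\Pi^{N,\tau}_t:=\frac1N\sum_{i=1}^N\delta_{X_t^{i,\tau}}$ is described by the stochastic Fokker--Planck equation
\begin{equation}\label{eq:spde}
  \mathrm{d}\rho_t=\partial_x^2\Big(\frac{\sigma_t^2+\nu^2}{2}\rho_t\Big)\dd t+\partial_x\big((k*\rho_t)\rho_t\big)\dd t-\nu\,\partial_x\rho_t\dd W_t.
\end{equation}
Given a solution $\rho$ of \eqref{eq:spde}, the main theorem of \cite{CNP}, Theorem~5.5 there, states that
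\begin{equation}\label{eq:CNP}
  \E\big|\qv{\Pi_t^{N,\tau}-\rho_t,\varphi}\big|^2\le C_\varphi\bigg(\frac1N+\frac{1}{(N-1)\tau}\exp\Big(\frac{(C+\Lambda)T}{\tau}\Big)+\norm{k^\tau-k}_{L^2(\R)}^2\bigg)
\end{equation}
for $t\in[0,T]$ and $\varphi\in C_c^\infty(\R)$. Here $\Lambda$ is a bound for the diffusion coefficient (see Remark~\ref{rem:hyp}), and $C_\varphi$ depends on $\varphi$ through its $C^1$- and $L^2$-norms. The proof passes through a second Fokker--Planck equation, with kernel $k^\tau$, and a coupling with conditionally independent McKean--Vlasov particles. Its hardest step identifies the conditional law of these particles. That step uses higher regularity of the density, a backward stochastic partial differential equation and the It\^o--Wentzell formula.

Our first contribution is a proof of \eqref{eq:CNP} without any of these intermediate objects. We estimate the $L^2$-norm of
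\begin{equation*}
  v_t:=(1-\epsilon^2\partial_x^2)^{-1}(\Pi^{N,\tau}_t-\rho_t).
\end{equation*}
The environmental noise acts by translation and drops out of the energy balance. The idiosyncratic noises produce the dissipation $\int\sigma^2|\partial_xv|^2$ and a term of order $N^{-1}\epsilon^{-3}$. The point of this particular smoothing is that it can be undone exactly: $\Pi^{N,\tau}-\rho=v-\epsilon^2\partial_x^2v$. Every commutator is therefore an explicit expression in $v$ and $\partial_xv$, and the large derivative of $k^\tau$ only appears multiplied by $\epsilon^2\partial_xv$. For $\epsilon$ a small multiple of $\sqrt\tau$, the dissipation absorbs it. Gronwall's inequality then gives \eqref{eq:CNP}, with the first two terms replaced by $N^{-1}\tau^{-3/2}$ (Theorem~\ref{thm:main}).

Our second contribution, which the first does not need, is a bound that is uniform in $\tau$ and covers the discontinuous force $k$ itself. It has the optimal order $1/N$ for smooth test functions (Theorem~\ref{thm:uniform}). The identification of $\rho$ as the conditional density of a McKean--Vlasov process also follows from the energy estimate, in a few lines (Corollary~\ref{cor:MV}).

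The closest later result we know is due to Nikolaev \cite{Nik}. He treats unregularized kernels in $L^2\cap L^\infty$, in any dimension, and bounds the relative entropy of the conditional $N$-particle law. His proof uses a stochastic Liouville equation for that law and the exponential law of large numbers of Jabin and Wang \cite{JW}. It assumes a finite second moment, and a divergence condition which on the line forces $\sigma^2$ to be independent of $x$. The closest method is the estimate of smoothed empirical measures that goes back to Oelschl\"ager \cite{Oel}; see Subsection~\ref{subsec:background}.

\medskip

\noindent\textbf{Organization of the paper:} Section~\ref{sec:model} contains background, hypotheses and notation. The energy estimate is proved in Section~\ref{sec:stability}, and \eqref{eq:CNP} is deduced from it in Section~\ref{sec:limit}. Section~\ref{sec:uniform} treats the unregularized model and the McKean--Vlasov equation.

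\section{Hegselmann--Krause model and its limit equation}\label{sec:model}

We first place the method in the literature, then state the hypotheses, and finally introduce the smoothing kernel.

\subsection{Background on the method}\label{subsec:background}

Applying It\^o's formula to the $L^2$-norm of a smoothed empirical measure is Oelschl\"ager's approach to moderately interacting diffusions \cite{Oel}; see \cite{CHH,NP} for recent uses. Knorst, Olivera and de Souza \cite{KOS} carry it out with environmental noise, for moderate interactions on the torus and with constant idiosyncratic diffusion in their convergence theorems. The cancellation of the environmental noise in the energy balance appears there, and for the limit equation in \cite[Section~3]{CNP}. Kurtz and Xiong \cite{KX} use smoothed $L^2$-norms to prove uniqueness of measure-valued solutions.

For fixed $\epsilon$, our energy is equivalent to the squared $H^{-2}$-norm. Wang and Zhao \cite{WZ} derive a negative Sobolev energy inequality for empirical measures, in which the interaction error is controlled by a separate entropy estimate. Nguyen and Serfaty \cite{NS} smooth at scales unrelated to the interaction, using heat kernels, for deterministic systems.

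What we add is the use of the exact inversion formula \eqref{eq:inversion} at a free scale $\epsilon$. It handles the variable diffusion coefficient and the interaction together, and needs no derivative of $\rho$. Lemma~\ref{lem:weakstrong} was motivated by the weak--strong estimates in Wasserstein distance for discontinuous forces in \cite{Hau,CCHS,CS}.

\subsection{Particle system and stochastic Fokker--Planck equation}

Fix $T,R,\nu>0$. On a filtered probability space $(\Omega,\cF,(\cF_t)_{t\ge0},\P)$ satisfying the usual conditions, let $W,B^1,B^2,\dots$ be independent Brownian motions. Let $\zeta_1,\zeta_2,\dots$ be $\cF_0$-measurable and i.i.d.\ with density $\rho_0$. We write $\cF^W$ for the augmented filtration of $W$.

As in \cite{CNP}, the regularized force is $k^\tau(x):=x\psi^\tau(x)$, where $\psi^\tau\colon\R\to[0,1]$ is smooth, vanishes for $|x|>R+2\tau$, satisfies
\begin{equation}\label{eq:cutoff}
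  |(\psi^\tau)'(x)|\le\frac{C_0}{\tau}\,\mathbbm{1}_{\{||x|-R|\le2\tau\}},
\end{equation}
and converges almost everywhere to $\mathbbm{1}_{[-R,R]}$ as $\tau\to0$. By dominated convergence, $k^\tau\to k$ in $L^2(\R)$.

\begin{assumption}\label{ass:sigma}
  The function $\sigma\colon[0,T]\times\R\to\R$ is measurable and $C^1$ in $x$. There are $\lambda,\Lambda>0$ such that $a:=\sigma^2$ satisfies $\lambda\le a\le\Lambda$ and $|\partial_xa|\le\Lambda$.
\end{assumption}

\begin{assumption}\label{ass:rho}
  The process $\rho$ is non-negative, $\cF^W$-predictable and uniformly bounded in $L^1(\R)\cap L^2(\R)$, and it starts from $\rho_0$. It solves \eqref{eq:spde} in the sense that, for all $\varphi\in C_c^\infty(\R)$,
  \begin{equation}\label{eq:weak}
    \mathrm{d}\qv{\rho_t,\varphi}=\Big(\tfrac12\qv{(a_t+\nu^2)\rho_t,\varphi''}-\qv{(k*\rho_t)\rho_t,\varphi'}\Big)\dd t+\nu\qv{\rho_t,\varphi'}\dd W_t,\qquad t\in[0,T].
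  \end{equation}
  We put $M:=\sup_{t,\omega}\norm{\rho_t(\omega)}_{L^2(\R)}$.
\end{assumption}

For $\tau>0$ the system \eqref{eq:particles} has Lipschitz coefficients, and hence a unique strong solution. Moreover, $\rho_t$ is almost surely a probability density. Indeed, take $\varphi=\chi(\cdot/n)$ in \eqref{eq:weak}, with $\chi\in C_c^\infty(\R)$ and $\chi(0)=1$; the integrals on the right are $O(1/n)$ in $L^2(\Omega)$.

\begin{remark}\label{rem:hyp}
  Assumption~\ref{ass:rho} is weaker than \cite[Assumption~4.1]{CNP}. The existence of $\rho$ is a hypothesis there too, but we do not need uniqueness or Sobolev regularity of $\rho$ or $\rho_0$.

  The display in \cite[Assumption~2.1]{CNP} lists only the first three derivatives of $\sigma$, but that assumption is used there as bounding $\sigma$ as well. The proof of Theorem~3.5 in \cite{CNP} infers from it that $\sigma^2+\nu^2$ is bounded, the proof of Lemma~4.4 uses $\sigma^2\le\Lambda$, and the proof of Proposition~5.3 uses $|\partial_x\sigma^2|\le\Lambda$. We read it in the same way, so that it implies Assumption~\ref{ass:sigma}. We make no claim for unbounded $\sigma$.
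\end{remark}

\subsection{Notation and the smoothing kernel}

We write $\norm{\cdot}_p$ for the norm of $L^p(\R)$ and $\norm{\cdot}:=\norm{\cdot}_2$. Primes denote derivatives in $x$, and $\qv{\cdot,\cdot}$ denotes both the $L^2$-product and the integral of a function against a measure. Unless stated otherwise, the constants $A$ and $C$ depend only on $\lambda,\Lambda,T,M$ and the fixed model parameters $R,C_0$. Young's convolution inequality is used freely, including the form $\norm{f*m}\le\norm{f}\,|m|(\R)$ for a finite signed measure $m$.

For $\epsilon\in(0,1]$ let $K(x):=\frac{1}{2\epsilon}e^{-|x|/\epsilon}$. Then $K\in W^{1,2}(\R)$ and
\begin{equation*}
  K-\epsilon^2K''=\delta_0,\qquad\norm{K}_1=1,\qquad\norm{K'}_1=\frac1\epsilon,\qquad\norm{K}^2=\frac{1}{4\epsilon},\qquad\norm{K'}^2=\frac{1}{4\epsilon^3}.
\end{equation*}
Let $\eta$ be a difference of two probability measures and $v:=K*\eta$. Then $v\in W^{1,2}(\R)$ and $v-\epsilon^2v''=\eta$. Since test functions are dense in $W^{1,2}(\R)\subset C_b(\R)$, this means that
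\begin{equation}\label{eq:inversion}
  \qv{\eta,g}=\qv{v,g}+\epsilon^2\qv{v',g'}\qquad\text{for all }g\in W^{1,2}(\R).
\end{equation}
For $\varphi\in C_c^\infty(\R)$ we have $\qv{\eta,\varphi}=\qv{v,\varphi}+\qv{\eta,\varphi-K*\varphi}$ and $\norm{\varphi-K*\varphi}_\infty\le\epsilon\norm{\varphi'}_\infty$. This and \eqref{eq:inversion} give, respectively,
\begin{equation}\label{eq:test}
  |\qv{\eta,\varphi}|\le\norm{v}\norm{\varphi}+2\epsilon\norm{\varphi'}_\infty\qquad\text{and}\qquad|\qv{\eta,\varphi}|\le\norm{v}\big(\norm{\varphi}+\norm{\varphi''}\big).
\end{equation}

\section{Stability of the stochastic Fokker--Planck equation}\label{sec:stability}

This section contains the energy estimate. We begin with three consequences of \eqref{eq:inversion}.

\begin{lemma}\label{lem:commutator}
  Let $\eta$ be a difference of two probability measures and $v=K*\eta$. For bounded Lipschitz $f$ and for $h\in W^{1,2}(\R)$,
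  \begin{align}
    h*\eta&=h*v-\epsilon^2h'*v',\label{eq:conv}\\
    \norm{K*(f\eta)}&\le\norm{f}_\infty\big(\norm{v}+\epsilon\norm{v'}\big)+\epsilon^2\norm{K*(f'v')},\label{eq:product}\\
    \norm{K'*(f\eta)-fv'}&\le\norm{f'}_\infty\big(\norm{v}+\epsilon\norm{v'}\big).\label{eq:commutator}
  \end{align}
\end{lemma}

\begin{proof}
  The choice $g=h(x-\cdot)$ in \eqref{eq:inversion} gives \eqref{eq:conv}. The choice $g=fK(x-\cdot)$ gives
  \begin{equation*}
    K*(f\eta)=K*(fv)-\epsilon^2K'*(fv')+\epsilon^2K*(f'v'),
  \end{equation*}
  and hence \eqref{eq:product}. Differentiating this identity and using $-\epsilon^2K''=\delta_0-K$, we obtain
  \begin{equation*}
    K'*(f\eta)=fv'+K*(f'v)+\epsilon^2K'*(f'v'),
  \end{equation*}
  and hence \eqref{eq:commutator}.
\end{proof}

Now let $b_t(\omega,x)$ be a bounded, progressively measurable random field. Let $X^1,\dots,X^N$ be continuous adapted processes with
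\begin{equation}\label{eq:general}
  \mathrm{d}X^i_t=-b_t(X^i_t)\dd t+\sigma(t,X^i_t)\dd B^i_t+\nu\dd W_t,\qquad X^i_0=\zeta_i.
\end{equation}
Their empirical measure, its error, the smoothed error and the error in the flux are
\begin{equation*}
  \mu_t:=\frac1N\sum_{i=1}^N\delta_{X^i_t},\qquad\eta_t:=\mu_t-\rho_t,\qquad v_t:=K*\eta_t,\qquad q_t:=b_t\mu_t-(k*\rho_t)\rho_t.
\end{equation*}

\begin{proposition}[Energy estimate]\label{prop:energy}
  Let Assumptions~\ref{ass:sigma} and~\ref{ass:rho} be satisfied, and let $0<\epsilon\le\lambda/(4\Lambda)$. Suppose that there are constants $A,\delta\ge0$ such that, for almost every $(t,\omega)$,
  \begin{equation}\label{eq:flux}
    \norm{K*q_t}\le A\big(\norm{v_t}+\delta\big)+\frac\lambda4\norm{v_t'}.
  \end{equation}
  Then
  \begin{equation*}
    \sup_{t\in[0,T]}\E\norm{v_t}^2\le C(\lambda,\Lambda,T,A)\Big(\frac{1}{N\epsilon^3}+\delta^2\Big).
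  \end{equation*}
\end{proposition}

\begin{proof}
  \textit{Step 1.} Let $\theta\in C_c^\infty(\R)$ and $u_t:=\theta*\eta_t$. Fix $x$, apply It\^o's formula to $\theta(x-X^i_t)$, average over $i$, and subtract \eqref{eq:weak} with $\varphi=\theta(x-\cdot)$. This gives
  \begin{align*}
    \mathrm{d}u_t(x)={}&\Big(\tfrac12\theta''*(a_t\eta_t)+\tfrac{\nu^2}{2}u_t''+\theta'*q_t\Big)(x)\dd t\\
    &-\nu u_t'(x)\dd W_t-\frac1N\sum_{i=1}^N\sigma(t,X^i_t)\theta'(x-X^i_t)\dd B^i_t.
  \end{align*}
  Apply It\^o's formula to $u_t(x)^2$, take expectations and integrate over $x$. The measures $\eta_t$, $a_t\eta_t$ and $q_t$ have uniformly bounded total variation, so their convolutions with $\theta$ and its derivatives are uniformly bounded in $L^2\cap L^\infty$. Thus the stochastic integrals have mean zero and Fubini's theorem applies. The terms containing $\nu$ add up to $\nu^2\qv{u,u''}+\nu^2\norm{u'}^2=0$. After an integration by parts in the remaining terms,
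  \begin{equation*}
    \E\norm{u_t}^2=\E\norm{u_0}^2+\E\int_0^t\Big(-\qv{u_s',\theta'*(a_s\eta_s)+2\theta*q_s}+\frac{\norm{\theta'}^2}{N}\qv{\mu_s,a_s}\Big)\dd s.
  \end{equation*}
  By the same bound on total variations, both sides are continuous in $\theta$ for the $W^{1,2}$-norm. The identity therefore holds for $\theta=K$ and $u=v$.

  \textit{Step 2.} By \eqref{eq:commutator} with $f=a_s$, by \eqref{eq:flux}, and since $\Lambda\epsilon\le\lambda/4$,
  \begin{align*}
    -\qv{v',K'*(a\eta)+2K*q}
    &\le-\lambda\norm{v'}^2+\Lambda\norm{v'}\big(\norm{v}+\epsilon\norm{v'}\big)+2A\norm{v'}\big(\norm{v}+\delta\big)+\frac\lambda2\norm{v'}^2\\
    &\le-\frac\lambda4\norm{v'}^2+(\Lambda+2A)\norm{v'}\big(\norm{v}+\delta\big)\\
    &\le\frac{2(\Lambda+2A)^2}{\lambda}\big(\norm{v}^2+\delta^2\big).
  \end{align*}
  The function $v_0$ is the average of the $N$ independent centred functions $K(\cdot-\zeta_i)-K*\rho_0$, so $\E\norm{v_0}^2\le\norm{K}^2/N\le1/(4N\epsilon^3)$. Hence Step~1 yields
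  \begin{equation*}
    \E\norm{v_t}^2\le\frac{1+\Lambda T}{4N\epsilon^3}+\frac{2(\Lambda+2A)^2}{\lambda}\int_0^t\big(\E\norm{v_s}^2+\delta^2\big)\dd s.
  \end{equation*}
  Since $\norm{v_s}\le2\norm{K}<\infty$, Gronwall's inequality completes the proof.
\end{proof}

\section{Mean-field limit of the regularized particle systems}\label{sec:limit}

We now check \eqref{eq:flux} for the system \eqref{eq:particles} and deduce the main theorem. The following observation, which only says that $k$ jumps at $R$, will absorb the smoothing error in \eqref{eq:test}.

\begin{lemma}\label{lem:jump}
  For every $\tau>0$ we have $\min\{\tau,1\}\le C\norm{k^\tau-k}^2$.
\end{lemma}

\begin{proof}
  Let $r:=\min\{\tau/(4C_0),R/2\}$. If $\psi^\tau(R)\ge1/2$, then $\psi^\tau\ge1/4$ on $(R,R+r)$ by \eqref{eq:cutoff}. Otherwise $\psi^\tau\le3/4$ on $(R-r,R)$. In both cases $|k^\tau-k|\ge R/8$ on an interval of length $r$.
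\end{proof}

\begin{theorem}[Propagation of chaos]\label{thm:main}
  Let Assumptions~\ref{ass:sigma} and~\ref{ass:rho} be satisfied. For all $N\ge2$, $\tau>0$, $t\in[0,T]$ and $\varphi\in C_c^\infty(\R)$,
  \begin{equation}\label{eq:main}
    \E\big|\qv{\Pi_t^{N,\tau}-\rho_t,\varphi}\big|^2\le C\big(\norm{\varphi}_{C^1(\R)}^2+\norm{\varphi}^2\big)\Big(\frac{1}{N\tau^{3/2}}+\norm{k^\tau-k}^2\Big).
  \end{equation}
  In particular \eqref{eq:CNP} holds, and the left-hand side tends to zero as $N\to\infty$ along any sequence $\tau=\tau_N\to0$ with $N\tau_N^{3/2}\to\infty$.
\end{theorem}

\begin{proof}
  The left-hand side is at most $4\norm{\varphi}_\infty^2$, so for $\tau>1$ the bound \eqref{eq:main} follows from Lemma~\ref{lem:jump}. Let $\tau\le1$ and $h:=\frac{N}{N-1}k^\tau$. Then
  \begin{equation}\label{eq:hbounds}
    \norm{h}_\infty+\norm{h}\le C,\qquad\norm{h'}_\infty+\norm{h'}\le\frac C\tau,\qquad\delta:=\norm{h-k}\le\norm{k^\tau-k}+\frac CN.
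  \end{equation}
  Since $h(0)=0$, the system \eqref{eq:particles} is \eqref{eq:general} with $\mu_t=\Pi^{N,\tau}_t$ and $b_t=h*\mu_t$. Dropping the time index, we split the flux as
  \begin{equation}\label{eq:split}
    q=(h*\mu)\eta+(h*\eta)\rho+\big((h-k)*\rho\big)\rho.
  \end{equation}
  We use \eqref{eq:product} with $f=h*\mu$ for the first term, \eqref{eq:conv} for the second, and the Cauchy--Schwarz inequality for the third:
  \begin{align*}
    \norm{K*((h*\mu)\eta)}&\le\norm{h}_\infty\big(\norm{v}+\epsilon\norm{v'}\big)+\epsilon^2\norm{h'}_\infty\norm{v'},\\
    \norm{K*((h*\eta)\rho)}&\le M\norm{h*\eta}_\infty\le M\big(\norm{h}\norm{v}+\epsilon^2\norm{h'}\norm{v'}\big),\\
    \norm{K*(((h-k)*\rho)\rho)}&\le M\norm{(h-k)*\rho}_\infty\le M^2\delta.
  \end{align*}
  By \eqref{eq:hbounds}, there is thus a constant $A>0$ with
  \begin{equation*}
    \norm{K*q}\le A\big(\norm{v}+\delta\big)+A\Big(\epsilon+\frac{\epsilon^2}{\tau}\Big)\norm{v'}.
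  \end{equation*}
  Choose $\epsilon:=c\sqrt\tau$ with $c:=\min\{\lambda/(4\Lambda),\lambda/(8A)\}\le1$. Then \eqref{eq:flux} holds, and Proposition~\ref{prop:energy} gives
  \begin{equation}\label{eq:vbound}
    \E\norm{v_t}^2\le C\Big(\frac{1}{N\tau^{3/2}}+\norm{k^\tau-k}^2\Big).
  \end{equation}
  By Lemma~\ref{lem:jump}, $\epsilon^2\le\tau\le C\norm{k^\tau-k}^2$. Hence \eqref{eq:main} follows from the first inequality in \eqref{eq:test}.

  Finally, $\tau^{-3/2}\le(\Lambda T)^{-1/2}\tau^{-1}e^{\Lambda T/\tau}$, so \eqref{eq:main} implies \eqref{eq:CNP}. The convergence follows from \eqref{eq:main} because $k^\tau\to k$ in $L^2(\R)$.
\end{proof}

\begin{remark}
  The convergence statement in \cite[Theorem~5.5]{CNP} is printed with $\tau=\log N$. As $\tau$ must tend to zero for $k^\tau$ to approach $k$, we understand it as $\tau$ of order $1/\log N$. Theorem~\ref{thm:main} covers every such choice, and also $\tau=N^{-\beta}$ with $0<\beta<2/3$.
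\end{remark}

\begin{remark}
  The derivation of \eqref{eq:vbound} used only $k\in L^2(\R)$, the bounds \eqref{eq:hbounds} and $k^\tau(0)=0$. The last condition can be dropped: it adds the term $-k^\tau(0)\mu/(N-1)$ to $q$, and hence $C/(N\sqrt\epsilon)$ to $\delta$. So \eqref{eq:vbound} holds for the general kernels of \cite[Remark~5.6]{CNP} and $\tau\le1$. For these kernels, the second inequality in \eqref{eq:test} gives \eqref{eq:main} with the $W^{2,2}$-norm of $\varphi$.
\end{remark}

\section{Mean-field limit without regularization}\label{sec:uniform}

This section gives two further applications of Proposition~\ref{prop:energy}. Neither is used above. The first rests on the fact that $\norm{(k^\tau)'}_1$ stays bounded as $\tau\to0$, together with the following inequality.

\begin{lemma}\label{lem:weakstrong}
  Let $\mu$ be a probability measure, $\rho$ a probability density with $\norm{\rho}\le M$, and $v:=K*(\mu-\rho)$. For $h\in C_c^1(\R)$,
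  \begin{equation*}
    \norm{(h'*\mu)v'}_1\le5\norm{h'}_1\big(M+\epsilon^{-1/2}\big)\norm{v'}.
  \end{equation*}
\end{lemma}

\begin{proof}
  If $\mu$ is mollified, then $h'*\mu$ and $v'$ converge in $L^2$ as the mollification is removed. We may therefore assume that $\mu$ has a density in $L^2$. Then $g:=v'\in W^{1,2}(\R)$ and
  \begin{equation*}
    -\epsilon^2g'=\mu-r,\qquad\text{where }r:=\rho+v\text{ and }\norm{r}\le M+\epsilon^{-1/2}.
  \end{equation*}
  Write $f_z:=f(\cdot+z)$. Every $w\in W^{1,2}(\R)$ satisfies $\int|w|w'=0$. We apply this to $w=g$ and to $w=g+g_z$. Since $\mu,\mu_z\ge0$,
  \begin{equation*}
    \int|g_z|\,\mu\le\int|g|\,\mu+\int|g+g_z|(\mu+\mu_z)=\int|g|\,r+\int|g+g_z|(r+r_z)\le5\norm{g}\norm{r}.
  \end{equation*}
  It remains to note that $\norm{(h'*\mu)g}_1\le\int|h'(z)|\big(\int|g_z|\,\mu\big)\dd z$.
\end{proof}

Put $k^0:=k$, and let $\Pi^{N,0}$ be the empirical measure of any solution of \eqref{eq:particles} with this force.

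\begin{theorem}\label{thm:uniform}
  Let Assumptions~\ref{ass:sigma} and~\ref{ass:rho} be satisfied. For all $N\ge2$, $\tau\in[0,1]$, $t\in[0,T]$ and $\varphi\in C_c^\infty(\R)$,
  \begin{align*}
    \E\big|\qv{\Pi_t^{N,\tau}-\rho_t,\varphi}\big|^2&\le C\norm{\varphi}_{W^{2,2}(\R)}^2\big(N^{-1}+\norm{k^\tau-k}^2\big),\\
    \E\big|\qv{\Pi_t^{N,\tau}-\rho_t,\varphi}\big|^2&\le C\big(\norm{\varphi'}_\infty^2+\norm{\varphi}^2\big)\big(N^{-2/5}+\norm{k^\tau-k}^2\big).
  \end{align*}
\end{theorem}

\begin{proof}
  Let $h:=\frac{N}{N-1}k^\tau$, and first suppose $\tau>0$. By \eqref{eq:cutoff}, $\norm{h}_\infty+\norm{h}+\norm{h'}_1\le C$. In the treatment of \eqref{eq:split}, only two terms contained $h'$. Using Lemma~\ref{lem:weakstrong} for the first of them, we now bound them by
  \begin{align*}
    \epsilon^2\norm{K*((h'*\mu)v')}&\le\epsilon^2\norm{K}\norm{(h'*\mu)v'}_1\le C\epsilon\norm{v'},\\
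    \epsilon^2\norm{K*((h'*v')\rho)}&\le\epsilon^2\norm{K}\norm{h'}_1\norm{v'}M\le C\epsilon\norm{v'}.
  \end{align*}
  Consequently,
  \begin{equation}\label{eq:uniformflux}
    \big\lVert K*\big((h*\mu)\mu-(k*\rho)\rho\big)\big\rVert\le A\big(\norm{v}+\norm{h-k}+\epsilon\norm{v'}\big).
  \end{equation}

  This is a deterministic inequality for fixed $\mu$ and $\rho$, and it extends to $\tau=0$. Indeed, take smooth cut-offs $\chi_n$ that equal one on $[-R,R]$, vanish for $|x|\ge R+1/n$ and are monotone on each half-line. The functions $h_n(x):=\frac{N}{N-1}x\chi_n(x)$ satisfy $\norm{h_n}_\infty+\norm{h_n}+\norm{h_n'}_1\le C$ and converge to $h$ at every point. Hence $(h_n*\mu)\mu\to(h*\mu)\mu$ in total variation and $h_n\to h$ in $L^2$, so \eqref{eq:uniformflux} passes to the limit.

  Thus \eqref{eq:flux} holds for all $\epsilon\le\epsilon_0:=\min\{\lambda/(4\Lambda),\lambda/(4A)\}$, and Proposition~\ref{prop:energy} gives
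  \begin{equation*}
    \E\norm{v_t}^2\le C\big(N^{-1}\epsilon^{-3}+\norm{k^\tau-k}^2\big).
  \end{equation*}
  Now use the second inequality in \eqref{eq:test} with $\epsilon=\epsilon_0$, and the first with $\epsilon=\epsilon_0N^{-1/5}$.
\end{proof}

The order $N^{-1}$ cannot be improved, as the case $t=0$ shows. We end by recovering the McKean--Vlasov interpretation of $\rho$, which \cite[Section~4]{CNP} obtains from a backward equation. The additional hypothesis below is part of \cite[Assumption~4.1]{CNP}.

\begin{corollary}\label{cor:MV}
  Let Assumptions~\ref{ass:sigma} and~\ref{ass:rho} be satisfied, and suppose that $\int_0^T\norm{\rho_t'}^2\dd t<\infty$ almost surely. Then, for each $i\in\N$, the equation
  \begin{equation*}
    \mathrm{d}Y^i_t=-(k*\rho_t)(Y^i_t)\dd t+\sigma(t,Y^i_t)\dd B^i_t+\nu\dd W_t,\qquad Y^i_0=\zeta_i,
  \end{equation*}
  has a unique strong solution, and $\rho_t$ is the conditional density of $Y^i_t$ given $\cF^W_t$.
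\end{corollary}

\begin{proof}
  The field $b_t:=k*\rho_t$ satisfies $\norm{b_t}_\infty\le R$ and $\norm{b_t'}_\infty\le\norm{k}\norm{\rho_t'}$. An equation with bounded progressively measurable coefficients, whose Lipschitz constants in $x$ are almost surely square integrable in time, has a unique strong solution, obtained as the limit of the Euler scheme \cite[Theorem~3.1.1 and its proof]{LR}. Hence $Y^i$ exists, and the law of $(Y^i,W)$ does not depend on $i$.

  Apply Proposition~\ref{prop:energy} to $Y^1,\dots,Y^N$, for which $q=b\eta$. The derivative of $k$ is a measure of total variation $4R$, so $\norm{b'}\le4RM$. By \eqref{eq:product},
  \begin{equation*}
    \norm{K*q}\le R\big(\norm{v}+\epsilon\norm{v'}\big)+2RM\epsilon^{3/2}\norm{v'}.
  \end{equation*}
  So \eqref{eq:flux} holds with $\delta=0$ and a small $\epsilon$ independent of $N$. For $\varphi\in C_c^\infty(\R)$, Jensen's inequality and \eqref{eq:test} then give
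  \begin{equation*}
    \E\big|\E[\varphi(Y^1_t)\,|\,\cF^W_t]-\qv{\rho_t,\varphi}\big|^2=\E\big|\E[\qv{\eta_t,\varphi}\,|\,\cF^W_t]\big|^2\le\frac CN\norm{\varphi}_{W^{2,2}(\R)}^2.
  \end{equation*}
  The left-hand side does not depend on $N$, and therefore vanishes.
\end{proof}

\end{document}
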